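\documentclass[11pt, reqno]{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsfonts,bm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\bp}{\bm{p}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\balph}{\bm{\alpha}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Normalized approximations to cubic pairs]{A short proof of the Dhanda--Haynes theorem on normalized approximations to cubic pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 11J68, 11J13}

\begin{abstract}
Dhanda and Haynes proved that if $1,\alpha_1,\alpha_2$ form a basis for a real cubic field, then the vectors $|q|^{1/2}(q\balph-\bp)$ accumulate exactly on a family of ellipses, or of hyperbolas, whose sizes are given by norms from a lattice in the field. We give a short proof of this theorem in which the complex and totally real cases are treated together. It requires neither Dirichlet's unit theorem nor the theorems of Minkowski and Blichfeldt. A small change in the normalization makes the problem multiplicative, and the units that we need then come from Dirichlet's approximation theorem and the pigeonhole principle. The same argument gives the quadratic case, and in every degree it identifies the accumulation points as the closure of an explicit set.
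\end{abstract}

\maketitle

\section{Introduction}\label{sec.Intro}
Let $d\in\N$ and $\balph\in\R^d$. Following Dhanda and Haynes \cite{DhanHayn2023}, we call the vectors
\[|q|^{1/d}(q\balph-\bp),\qquad q\in\Z\setminus\{0\},\quad \bp\in\Z^d,\]
the \textit{normalized approximations} to $\balph$, and we write $\mc{A}_{1/d}(\balph)$ for the set of accumulation points of the set of these vectors. Throughout the paper $1,\alpha_1,\ldots,\alpha_d$ will be a $\Q$-basis for a number field $K\subseteq\R$.

The principal algebraic result of \cite{DhanHayn2023}, Theorem 5 of that paper, determines $\mc{A}_{1/2}(\balph)$ when $K$ is cubic. Our purpose is to give a simpler proof of it. It is stated below as Theorem \ref{thm.Cubic}. The measure and dimension results in the first part of \cite{DhanHayn2023} are independent of this theorem, and we do not discuss them.

\subsection{Earlier results}
The study of rational approximations to a basis of a number field by means of traces and units goes back to Cassels and Swinnerton-Dyer \cite{CassSwin1955} and to Peck \cite{Peck1961}. That the normalized approximations cluster near particular curves and surfaces emerged from work of Adams \cite{Adam1969}, Chevallier \cite{Chev2002}, Hensley \cite[Chapter 7]{Hens2006}, and Ito and Yasutomi \cite{ItoYasu2007} (see \cite[Section 1.3]{DhanHayn2023}). In particular, unions of similar ellipses occur in \cite{ItoYasu2007} as limit sets for complex cubic pairs which are periodic under the modified Jacobi--Perron algorithm. For totally real fields of degree at least $3$, Shapira and Weiss \cite{ShapWeis2022} used homogeneous dynamics to obtain limiting distributions for primitive normalized approximations in a ball.

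The proof of the cubic theorem in \cite{DhanHayn2023} starts from Dirichlet's unit theorem and its extension to orders. Every good approximation is factored as an element of a finite set times a `dominant' unit. The curves are then filled out by an irrational rotation in the complex case. In the totally real case this is done by a separate study of the logarithmic unit lattice in thin strips, which uses the theorems of Minkowski and Blichfeldt.

\subsection{Statements of results}
Let $\sigma_1,\ldots,\sigma_d$ be the embeddings of $K$ into $\C$ other than the identity, and let $\NN$ and $\Tr$ be the norm and trace from $K$ to $\Q$. The lattice dual to $\Lambda=\Z+\alpha_1\Z+\cdots+\alpha_d\Z$ is
\[\Lambda^*=\{s\in K:\Tr(s\beta)\in\Z\text{ for all }\beta\in\Lambda\}.\]
Define a matrix $M$ and maps $\tau,F:K\to\C^d$ by
\[M=\big(\alpha_i-\sigma_j(\alpha_i)\big)_{1\le i,j\le d},\qquad \tau(s)=(\sigma_1(s),\ldots,\sigma_d(s)),\qquad F(s)=|s|^{1/d}\tau(s).\]
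We will see that $M$ is invertible and that $MF(s)\in\R^d$. Our first result holds in every degree.

\begin{theorem}\label{thm.Closure}
For any $d\in\N$, the set $\mc{A}_{1/d}(\balph)$ is the closure of $\{MF(s):s\in\Lambda^*\setminus\{0\}\}$.
\end{theorem}

When $d=1$ the set in question is already closed, and we recover \cite[Theorem 4]{DhanHayn2023}.

\begin{theorem}[Dhanda and Haynes]\label{thm.Quad}
If $\alpha=a+b\sqrt{D}$, where $a,b\in\Q$, $b\neq0$, and $D\ge2$ is a squarefree integer, then
\[\mc{A}_1(\alpha)=\big\{\pm2b\sqrt{D}\,\NN(s):s\in\Lambda^*\setminus\{0\}\big\}.\]
\end{theorem}

When $d=2$ the closure is also easy to compute, and the outcome is \cite[Theorem 5]{DhanHayn2023}.

\begin{theorem}[Dhanda and Haynes]\label{thm.Cubic}
Let $1,\alpha_1,\alpha_2$ be a basis for a cubic field $K\subseteq\R$.
\begin{itemize}
\item If $K$ has a non-real embedding then, for some ellipse $\mc{C}_K\subset\R^2$,
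\[\mc{A}_{1/2}(\balph)=\bigcup_{s\in\Lambda^*\setminus\{0\}}|\NN(s)|^{1/2}\,\mc{C}_K.\]
\item If $K$ is totally real then, for some hyperbola $\mc{C}_K^+\subset\R^2$,
\[\mc{A}_{1/2}(\balph)=\bigcup_{s\in\Lambda^*\setminus\{0\}}|\NN(s)|^{1/2}\,\ell_s(\mc{C}_K^+).\]
Here $\ell_s$ is the identity if $\sigma_1(s)\sigma_2(s)>0$, and otherwise it is a linear map which carries $\mc{C}_K^+$ onto the conjugate hyperbola.
\end{itemize}
\end{theorem}

Three observations account for the brevity of the proof.
\begin{itemize}
\item[(i)] The vector $MF(s)$ is a normalized approximation with $|q|^{1/d}$ replaced by $|s|^{1/d}$. This change does not affect limits, and it makes the normalization exactly multiplicative. No factorization into dominant units is needed.
\item[(ii)] Dirichlet's approximation theorem supplies one accumulation point. Quotients of suitable terms of a sequence tending to this point are large units $u$ with $F(u)$ close to the identity. We never need the rank of the unit group, or generators for it.
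\item[(iii)] For $d=2$ these values $F(u)$ lie in a one-dimensional group, where arbitrarily small steps suffice for density. It does not matter whether the group is a circle or a hyperbola.
\end{itemize}

Several ingredients are borrowed. The identities \eqref{eqn.Coords} below belong to the method of \cite{CassSwin1955,Peck1961}. They can be found, along with the invertibility of $M$ and the comparison of $q$ with $s$, in \cite[Section 6]{DhanHayn2023} and \cite[Section 4]{BugeMath2026}. Units whose conjugates $\sigma_1(u),\ldots,\sigma_d(u)$ have ratios close to $1$ are also part of Peck's method, where they are built from a full system of independent units (see \cite[Section 2]{BugeMath2026}). Producing units as quotients of elements of bounded norm is the classical device for solving Pell's equation. Finally, both the finiteness of the number of sublattices of a given index, and the fact that $\sigma_1(u)\neq\sigma_2(u)$ for a cubic irrational $u$, are used in \cite{DhanHayn2023}. Our contribution is the route through (i)--(iii).

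Section \ref{sec.Notation} lists the standard facts that we use. Theorem \ref{thm.Closure} is proved in Section \ref{sec.Closure}, and Theorems \ref{thm.Quad} and \ref{thm.Cubic} are deduced from it in Sections \ref{sec.Quad} and \ref{sec.Cubic}.

\section{Notation and preliminary results}\label{sec.Notation}

\noindent\textbf{Notation:} Vectors are regarded as columns when a matrix acts on them, and $|\bx|$ is the sup-norm of $\bx$. We multiply vectors in $\C^d$ coordinate by coordinate, and we write $\bm{1}=(1,\ldots,1)$ and $\nu(\bx)=x_1\cdots x_d$. Thus $F:K^\times\to(\C^\times)^d$ is a group homomorphism. For $s\in K^\times$ we put
\begin{equation}\label{eqn.c}
c(s)=\nu(F(s))=|s|\,\sigma_1(s)\cdots\sigma_d(s)=\sgn(s)\NN(s).
\end{equation}

\subsection{Diophantine approximation}
Dirichlet's approximation theorem \cite[Chapter 1, Theorem VI]{Cass1957} says that, for any $\balph\in\R^d$, the inequality $q^{1/d}|q\balph-\bp|<1$ has solutions $q\in\N$, $\bp\in\Z^d$ with $q$ arbitrarily large. We also use the following familiar fact.

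\begin{lemma}\label{lem.Dense}
Let $T$ be $\R^\times$ or the unit circle in $\C$. A subgroup of $T$ which contains $-1$, and which contains elements different from $1$ arbitrarily close to $1$, is dense in $T$.
\end{lemma}
\begin{proof}
The subgroup contains all integer powers of $e^{\epsilon}$ (respectively, of $e^{i\epsilon}$) for arbitrarily small real $\epsilon\ne0$. So its closure contains $(0,\infty)$ (respectively, the circle). In the first case, multiplication by $-1$ gives the rest of $\R^\times$.
\end{proof}

\subsection{Algebraic number theory}
For $s\in K$ put $q=\Tr(s)$ and $p_i=\Tr(s\alpha_i)$. Since the trace form is non-degenerate, $s\mapsto(q,\bp)$ is a $\Q$-linear bijection from $K$ to $\Q^{d+1}$, and by definition it maps $\Lambda^*$ onto $\Z^{d+1}$. Writing each trace as a sum over the embeddings gives
\begin{equation}\label{eqn.Coords}
q=s+\sigma_1(s)+\cdots+\sigma_d(s)\qquad\text{and}\qquad q\balph-\bp=M\tau(s),
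\end{equation}
because the identity embedding cancels from $\alpha_i\Tr(s)-\Tr(s\alpha_i)$. In particular $MF(s)\in\R^d$. Taking $q=0$ shows that the image of $M$ contains $\Z^d$, so $M$ is invertible.

A $\Z$-basis for $\Lambda^*$ is a $\Q$-basis for $K$. Let $m\in\N$ be a common denominator for the coefficients in its multiplication table. For $s\in\Lambda^*\setminus\{0\}$, multiplication by $ms$ then maps $\Lambda^*$ into itself with determinant $\NN(ms)$, so that
\begin{equation}\label{eqn.Index}
m^{d+1}|c(s)|=|\NN(ms)|=[\Lambda^*:ms\Lambda^*]\in\N.
\end{equation}
In the same way, every element of the group
\[U=\{u\in K^\times:u\Lambda^*=\Lambda^*\}\]
has norm $\pm1$, this being the determinant of an automorphism of $\Lambda^*$.

\section{Proof of Theorem \ref{thm.Closure}}\label{sec.Closure}
We first check that the normalizing factor $|q|^{1/d}$ may be replaced by $|s|^{1/d}$.

\begin{lemma}\label{lem.Limits}
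For $\by\in\R^d$ the following are equivalent:
\begin{itemize}
\item[(a)] $\by\in\mc{A}_{1/d}(\balph)$;
\item[(b)] $\by$ is a limit of normalized approximations $|q_n|^{1/d}(q_n\balph-\bp_n)$ with $|q_n|\to\infty$;
\item[(c)] $\by$ is a limit of points $MF(s_n)$ with $s_n\in\Lambda^*$ and $|s_n|\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eqn.Coords}, the normalized approximations are the points $MP(s)$, where
\[P(s)=|\Tr(s)|^{1/d}\tau(s),\qquad s\in\Lambda^*,\quad\Tr(s)\ne0.\]
Each value of $q$ contributes only finitely many of them to a bounded set, so (a) implies (b). For the converse it is enough to show that $P$ is injective, since then only finitely many terms of the sequence in (b) can equal $\by$. Suppose that $P(s)=P(t)$. Applying $\nu$ gives $|\Tr(s)|\NN(s)/s=|\Tr(t)|\NN(t)/t$, so $t=rs$ with $r\in\Q$. Then $P(t)=r|r|^{1/d}P(s)$, which forces $r=1$.

Now let $s_n$ correspond to $(q_n,\bp_n)$ as in \eqref{eqn.Coords}. Since $M$ is invertible, each of (b) and (c) implies that $\tau(s_n)\to\bm{0}$, and hence that $q_n-s_n\to0$. In either case, therefore, both $|q_n|$ and $|s_n|$ tend to infinity, and their ratio tends to $1$. So $MP(s_n)$ and $MF(s_n)$ have the same limit, and (b) is equivalent to (c).
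\end{proof}

The next lemma provides all of the units that we will need.

\begin{lemma}\label{lem.Units}
There is a sequence $u_n\in U$ with $|u_n|\to\infty$ and $F(u_n)\to\bm{1}$.
\end{lemma}
\begin{proof}
By Dirichlet's approximation theorem and compactness, some point $\by$ satisfies (b) of Lemma \ref{lem.Limits}. By (c) there are non-zero $s_n\in\Lambda^*$ with $|s_n|\to\infty$ and $F(s_n)\to\bx=M^{-1}\by$. By \eqref{eqn.c} and \eqref{eqn.Index}, the positive integers $[\Lambda^*:ms_n\Lambda^*]$ converge to $m^{d+1}|\nu(\bx)|$. Hence they are eventually equal to some $k\in\N$, and no coordinate of $\bx$ is zero.

The subgroups of index $k$ in $\Lambda^*$ all contain $k\Lambda^*$, so there are only finitely many of them. After passing to a subsequence, we may therefore assume that $s_n\Lambda^*$ does not depend on $n$, and also that $|s_{n+1}|\ge n|s_n|$. Then $u_n=s_{n+1}/s_n$ lies in $U$, we have $|u_n|\ge n$, and
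\[F(u_n)=F(s_{n+1})F(s_n)^{-1}\to\bx\bx^{-1}=\bm{1}.\qedhere\]
\end{proof}

By Lemma \ref{lem.Limits}, the set $\mc{A}_{1/d}(\balph)$ is contained in the closure of $MF(\Lambda^*\setminus\{0\})$. Conversely, if $s\in\Lambda^*\setminus\{0\}$ then
\[su_n\in\Lambda^*,\qquad |su_n|\to\infty,\qquad\text{and}\qquad F(su_n)=F(s)F(u_n)\to F(s),\]
so $MF(s)\in\mc{A}_{1/d}(\balph)$ by the same lemma. A set of accumulation points is closed, and Theorem \ref{thm.Closure} follows.

\section{Proof of Theorem \ref{thm.Quad}}\label{sec.Quad}
Here $M=2b\sqrt{D}$ and $F(\pm s)=\pm\sgn(s)\NN(s)$, so $MF(\Lambda^*\setminus\{0\})$ is the set displayed in the theorem. By \eqref{eqn.Index} it is a subset of $2b\sqrt{D}\,m^{-2}\Z$, so it is closed. By Theorem \ref{thm.Closure} it is equal to $\mc{A}_1(\alpha)$.

\section{Proof of Theorem \ref{thm.Cubic}}\label{sec.Cubic}
Let $d=2$. Put $V=\R^2$ if $K$ is totally real, and $V=\{(z,\overline{z}):z\in\C\}$ if it is not. Then $F(K)\subseteq V$. The columns of $M$ are real in the first case and complex conjugate in the second, so $M$ restricts to an $\R$-linear isomorphism from $V$ to $\R^2$. For real $c\neq0$ let
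\[V_c=\{\bx\in V:x_1x_2=c\}.\]
Then $V_1$ is a group, which the first coordinate identifies with $\R^\times$ or with the unit circle, and $V_c=\bx V_1$ for every $\bx\in V_c$.

We claim that the subgroup $G=F(U)\cap V_1$ is dense in $V_1$. It contains $F(-1)=-\bm{1}$. With $u_n$ as in Lemma \ref{lem.Units}, the numbers $\nu(F(u_n))=\sgn(u_n)\NN(u_n)$ belong to $\{\pm1\}$ and tend to $1$, so $F(u_n)\in G$ for large $n$. Also $u_n$ is irrational for large $n$, since the only rational numbers of norm $\pm1$ are $\pm1$. It then generates the cubic field $K$, so that $\sigma_1(u_n)\neq\sigma_2(u_n)$ and $F(u_n)\ne\bm{1}$. As $F(u_n)\to\bm{1}$, the claim follows from Lemma \ref{lem.Dense}.

For $s\in\Lambda^*\setminus\{0\}$ we have $F(s)G\subseteq F(sU)\subseteq F(\Lambda^*\setminus\{0\})$, and by the claim $F(s)G$ is dense in $F(s)V_1=V_{c(s)}$. Therefore
\[F(\Lambda^*\setminus\{0\})\ \subseteq\bigcup_{s\in\Lambda^*\setminus\{0\}}V_{c(s)}\ \subseteq\ \overline{F(\Lambda^*\setminus\{0\})}.\]
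The union in the middle is closed, because by \eqref{eqn.Index} it is the preimage in $V$, under $\nu$, of a subset of $m^{-3}\Z$. It is thus equal to the closure on the right, and Theorem \ref{thm.Closure} gives
\begin{equation}\label{eqn.Final}
\mc{A}_{1/2}(\balph)=\bigcup_{s\in\Lambda^*\setminus\{0\}}MV_{c(s)}=\bigcup_{s\in\Lambda^*\setminus\{0\}}|\NN(s)|^{1/2}\,MV_{\epsilon(s)},
\end{equation}
where, by \eqref{eqn.c}, $\epsilon(s)=\sgn(c(s))=\sgn(\sigma_1(s)\sigma_2(s))$. It remains only to name the curves.

\medskip
\noindent\textbf{Complex case:} Here $\sigma_1(s)\sigma_2(s)=|\sigma_1(s)|^2$, so $\epsilon(s)=1$ for every $s$. The set $\mc{C}_K=MV_1$ is the image of a circle under a linear isomorphism, so it is an ellipse.

\medskip
\noindent\textbf{Totally real case:} Here $\mc{C}_K^+=MV_1$ is a hyperbola, and its conjugate hyperbola is $MV_{-1}$. We have $MV_{\epsilon(s)}=\ell_s(\mc{C}_K^+)$, with
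\[\ell_s=M\begin{pmatrix}1&0\\0&\epsilon(s)\end{pmatrix}M^{-1}.\]

\medskip
In both cases \eqref{eqn.Final} is the formula asserted in Theorem \ref{thm.Cubic}, and the proof is complete.

\begin{thebibliography}{99}

\bibitem{Adam1969}
W.~W.~Adams: \emph{Simultaneous diophantine approximations and cubic irrationals}, Pacific J. Math. 30 (1969), no.~1, 1--14.

\bibitem{BugeMath2026}
Y.~Bugeaud, B.~de~Mathan: \emph{Refinements of Peck's theorem on simultaneous approximation to algebraic numbers}, arXiv:2609.29360.

\bibitem{Cass1957}
J.~W.~S.~Cassels: \emph{An introduction to Diophantine approximation}, Cambridge Tracts in Mathematics and Mathematical Physics 45, Cambridge University Press, 1957.

\bibitem{CassSwin1955}
J.~W.~S.~Cassels, H.~P.~F.~Swinnerton-Dyer: \emph{On the product of three homogeneous linear forms and indefinite ternary quadratic forms}, Philos. Trans. Roy. Soc. London Ser. A 248 (1955), 73--96.

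\bibitem{Chev2002}
N.~Chevallier: \emph{Best simultaneous diophantine approximations of some cubic algebraic numbers}, J. Th\'eor. Nombres Bordeaux 14 (2002), no.~2, 403--414.

\bibitem{DhanHayn2023}
K.~Dhanda, A.~Haynes: \emph{Accumulation points of normalized approximations}, arXiv:2310.00173.

\bibitem{Hens2006}
D.~Hensley: \emph{Continued fractions}, World Scientific, 2006.

\bibitem{ItoYasu2007}
S.~Ito, S.~Yasutomi: \emph{On simultaneous Diophantine approximation to periodic points related to modified Jacobi--Perron algorithm}, Probability and number theory, Kanazawa 2005, Adv. Stud. Pure Math. 49 (2007), 171--184.

\bibitem{Peck1961}
L.~G.~Peck: \emph{Simultaneous rational approximations to algebraic numbers}, Bull. Amer. Math. Soc. 67 (1961), 197--201.

\bibitem{ShapWeis2022}
U.~Shapira, B.~Weiss: \emph{Geometric and arithmetic aspects of approximation vectors}, arXiv:2206.05329.

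\end{thebibliography}

\end{document}
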